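# Generalised Gibbs Ensembles and the ODE/IM Correspondence at Finite Coupling: the Models $\mathcal M_{2,2r+3}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an exact ODE/IM correspondence for the ground state of generalised Gibbs ensembles in all the minimal models $\mathcal M_{2,2r+3}$. For any finite set of chemical potentials with growing driving terms, however large, a unique energy-dependent deformation of the oscillator $x^{2r+1}$ has the solution of the thermodynamic Bethe ansatz (TBA) as its Stokes multiplier. Its expansion in the chemical potentials has polynomial coefficients and is fixed by a single WKB period, whose subleading terms give every TBA charge to all orders. For the Lee–Yang model this proves the ground-state correspondence proposed by Ashok, Downing, Karimi, Sudhakar and Tateo, and extends it from formal series to finite coupling. The exact cubic potential is real-analytic at all positive energies, but it necessarily has a branch point elsewhere in the energy plane. For the spin-5 ensemble we also prove that the Borel sum of the WKB series equals the TBA energy at every positive coupling, and we obtain the large-order constants in closed form.

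## 1. Introduction

The ODE/IM correspondence identifies the Stokes multipliers of Schrödinger equations with the $T$-functions of integrable field theories [1–3]. For the potential $x^{2r+1}-E$ the field theory is the minimal model $\mathcal M_{2,2r+3}$, and $r=1$ gives the Lee–Yang model. Equations of TBA type are also known for more general polynomial potentials [4, 5]. The reverse passage, from functional relations to a linear problem, was studied in [6].

A generalised Gibbs ensemble (GGE) adds terms $\kappa_se^{s\theta}$ to the driving term of the TBA. Ashok, Downing, Karimi, Sudhakar and Tateo [7] proposed that the Lee–Yang GGE corresponds to a potential $x^3+Q(E)x-P(E)$. There $P$ and $Q$ are formal series in the couplings, chosen so that the growing part of a WKB period equals the driving term. They matched the resulting charges, at low orders, with the deformed KdV hierarchy of [8], and found numerically that the resummed energy agrees with the TBA. They left the identification of the Stokes multiplier with the TBA solution conditional, and asked for a non-perturbative potential. Ashok, Primi and Tateo [9] later posed the analogous reconstruction for a spin chain as an inverse monodromy problem, which they solved numerically and as a series.

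We adopt the inverse point of view and settle these questions for the whole series of models. Put $d=2r+1$, $N=d+2$ and $\omega=e^{2\pi i/N}$, and consider

$$\Big[-\frac{d^2}{dx^2}+x^d+\sum_{l=0}^{d-2}u_l(E)\,x^l\Big]\psi=0,\qquad u_l(\omega^2E)=\omega^{l+2}u_l(E).\tag{1.1}$$

We call a potential with this symmetry *covariant*. For $r=1$ we write $u_0=-P$ and $u_1=Q$. Real chemical potentials are *admissible* if every driving term tends to $+\infty$ with $\theta$. For $r=1$ this means that the highest spin has a positive coefficient. Our results are the following.

**(A) Finite coupling.** For every $r$ and all admissible chemical potentials, exactly one covariant potential, holomorphic near $E=0$, has the TBA function $T_1$ as its Stokes multiplier. It continues analytically along every path that avoids the zeros of the $T$-functions and their rotations by powers of $\omega$. For $r=1$ it is real-analytic on all of $E\ge0$.

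**(B) All orders.** For every $r$ and every finite set of spins, the WKB condition of [7] has a unique covariant formal solution with polynomial coefficients. Its Stokes multipliers equal the TBA functions, and its WKB periods give all the TBA charges, to all orders. Along admissible directions it is the asymptotic expansion of the potential in (A).

**(C) Branch points.** For $r=1$, if any higher chemical potential is non-zero, the potential in (A) has a branch point. In particular, no entire covariant potential describes the ensemble.

**(D) Resummation.** For $r=1$ and a single spin-5 coupling $\kappa$, the series $\sum_nI_{1,n}\kappa^n$ for the ground-state energy is Borel summable to the TBA value for every $\kappa>0$, and

$$I_{1,n}=\frac{(-1)^{n+1}}{4\pi^2}\,\frac{(5n)!}{n!}\Big[1-\frac{\sqrt3\,\pi}{75\,n}+O(n^{-2})\Big].\tag{1.2}$$

This proves the large-order formula conjectured in [7].

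Section 2 sets up the TBA and its analytic properties. Sections 3, 4, 5 and 6 establish (A), (B), (C) and (D) in turn, and Section 7 discusses what remains open. A covering lemma, the period integrals and a WKB estimate are given in the Appendices.

## 2. The minimal models and their GGEs

The local charges of $\mathcal M_{2,N}$ have positive odd spins $s$ not divisible by $d$. All sums over $s$ run over these spins. The massive perturbation has $r$ particles, which we label by $a=1,\dots,d-1$ with $a$ and $d-a$ identified. Define

$$(Gf)_a=f_{a-1}+f_{a+1},\quad f_0=f_d=0,\qquad m_{a,s}=\frac{\sin(\pi as/d)}{\sin(\pi s/d)}.$$

For fixed $s$, the vector $m_{a,s}$ is an eigenvector of $G$ with eigenvalue $2\cos(\pi s/d)$.

### 2.1 The GGE

Let $\kappa_1=1$, and let finitely many other $\kappa_s$ be non-zero. The driving terms are

$$\nu=G\mu,\qquad \mu_a(\theta)=\sum_s\kappa_s\,m_{a,s}\,e^{s\theta}.$$

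With the standard kernel of these models [10], the ground-state TBA is

$$\epsilon=\nu+Gf,\qquad f=K*L,\qquad L_a=\log(1+e^{-\epsilon_a}),\qquad \hat K(k)=\big(2\cosh\tfrac{\pi k}d-G\big)^{-1}.\tag{2.1}$$

For $r=1$ one has $\nu=\sum_s\kappa_se^{s\theta}$ and $K=\frac{2\sqrt3}{\pi}\frac{\cosh\theta}{1+2\cosh2\theta}$. This is the equation of [7], where $\kappa_s$ is called $\kappa_{{\rm TBA},s}$.

Let $\sigma(\theta)=d/(4\pi\cosh(d\theta/2))$, so that $\int\sigma=\frac12$ and $K=\sum_{n\ge0}G^n\sigma^{*(n+1)}$. For bounded $f$, equation (2.1) is equivalent to

$$f=\sigma*g,\qquad g_a=\log\big(e^{-\nu_a}+e^{(Gf)_a}\big).\tag{2.2}$$

For admissible couplings $e^{-\nu_a}$ is bounded, and $0<\partial g_a/\partial(Gf)_a<1$. The right-hand side is therefore a contraction on bounded real functions, with constant $\cos(\pi/d)$ in the norm $\max_a\sup|f_a|/m_{a,1}$. Hence there is a unique bounded real solution. This fixed-point argument follows [11].

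The poles of $\hat K$ in the upper half-plane lie at $k=is$, and all the moments of $L$ are finite. Taking residues gives, as $\theta\to+\infty$,

$$f_a\sim\sum_sm_{a,s}\,\mathcal I_s\,e^{-s\theta},\qquad \mathcal I_s=\frac2\pi\sum_{b=1}^r\sin\frac{\pi bs}d\int e^{s\theta}L_b\,d\theta.\tag{2.3}$$

We call the $\mathcal I_s$ the TBA charges. For $r=1$ they are the deformed eigenvalues $I_s$ of [7] up to constant factors, with $\mathcal I_1=-4\sqrt3\,\pi I_1$.

### 2.2 The $T$-system

By (2.2), $f$ is analytic and bounded for $|{\rm Im}\,\theta|\le\pi/2d$. The function $e^{-\nu_a}+e^{(Gf)_a}$ is then analytic and bounded in a thin strip, and it exceeds a positive constant on the real axis. By Cauchy's estimate its real part stays bounded away from zero in a thinner strip. There $g$ is analytic and bounded.

We may thus shift the contour in (2.2). For some $\delta>0$ this shows that

$$f\ \text{is analytic and bounded for}\ |{\rm Im}\,\theta|\le\pi/d+\delta.\tag{2.4}$$

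The pole of $\sigma$ gives $f(\theta+\frac{i\pi}d)+f(\theta-\frac{i\pi}d)=g(\theta)$. So the functions $T_a=e^{\mu_a+f_a}$, with $T_0=T_d=1$, have no zeros in the strip (2.4) and satisfy

$$T_a\big(\theta+\tfrac{i\pi}d\big)\,T_a\big(\theta-\tfrac{i\pi}d\big)=1+T_{a-1}(\theta)\,T_{a+1}(\theta)\tag{2.5}$$

near the real axis. For $r=1$, $T:=T_1=e^\epsilon$ is the Lee–Yang $Y$-function.

### 2.3 The perturbative expansion

Expand (2.2) in the $\kappa_s$ with $s>1$. Each coefficient of $f$ solves the linearisation of (2.2) at zero coupling, with a source built from lower orders. The source is bounded, because every growing exponential in it is multiplied by an undeformed factor $e^{-\nu_a}$. The linearised equation is again a contraction.

There is therefore a unique formal solution with bounded coefficients, for any finite set of spins, admissible or not. The argument of Section 2.2 applies inductively to each coefficient, with the $\delta$ of the undeformed solution. Thus (2.3)–(2.5) hold coefficient by coefficient.

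Now take admissible couplings, replace $\kappa_s$ by $t\kappa_s$ for $s>1$, and let $t\to0^+$. In a thin strip ${\rm Re}\,\nu_a\ge c|e^\theta|$, uniformly for small $t$. By Taylor's theorem the formal solution truncated at order $t^n$ satisfies (2.2) up to a uniform error $O(t^{n+1})$. By the contraction property it differs from the true solution by $O(t^{n+1})$ on the real axis. The two continuation steps of Section 2.2 extend this estimate to the strip (2.4).

## 3. An exact ODE for the GGE

### 3.1 The Stokes data

We first regard $u\in\mathbb C^{d-1}$ in (1.1) as a free parameter, and write $V$ for the potential. Let $w(x)$ be the sum of the positive powers in the large-$x$ expansion of $\int\sqrt V\,dx$. No logarithm occurs, since $d$ is odd. The subdominant solutions are entire in $x$ and $u$ [12], and are defined by

$$y_0\sim\frac{x^{-d/4}}{\sqrt{2i}}\,e^{-w(x)},\qquad y_k(x;u)=\omega^{k/2}\,y_0(\omega^{-k}x;\rho^ku),\qquad(\rho u)_l=\omega^{l+2}u_l.\tag{3.1}$$

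They satisfy $W[y_k,y_{k+1}]=1$ and $y_{k+N}=-y_k$.

Let $\mathcal F$ be the space of sequences $v_k\in\mathbb C^2$ with $\det(v_k,v_{k+1})=1$ and $v_{k+N}=-v_k$, modulo $SL_2(\mathbb C)$. Put $W_{j,k}=\det(v_j,v_k)$. Since $v_{k-1}+v_{k+1}=W_{k-1,k+1}v_k$, the $N$ Stokes multipliers $W_{k-1,k+1}$ embed $\mathcal F$ as a closed subvariety of $\mathbb C^N$.

As $N$ is odd, the lines $\mathbb Cv_k$ determine the vectors up to a common sign. So $\mathcal F$ is also the manifold of $N$-tuples in $\mathbb P^1$ with distinct cyclic neighbours, modulo Möbius maps. Its dimension is $d-1$. Let $\mathcal F^\circ$ be the open set where all $N$ points are distinct.

The solutions $y_k$ define the Stokes map $\mathcal W:\mathbb C^{d-1}\to\mathcal F$. We use two of its properties.

* $\mathcal W$ is a local biholomorphism everywhere. This is Bakken's theorem [13].
* $\mathcal W$ is a covering over $\mathcal F^\circ$. This follows from Nevanlinna's theory [14], as we show in Appendix A.

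Under $\mathcal W$, the rotation $\rho$ becomes the shift $v_k\to v_{k+1}$, and complex conjugation of $u$ becomes $W_{j,k}\to\overline{W_{-k,-j}}$. Since $\rho^N=1$, the map $\tau=\rho^{r+2}$ is a square root of $\rho$. Covariance of the potential is equivalent to $u(\omega E)=\tau u(E)$.

Write $W_a^{(c)}=W_{j,k}$ with $a=k-j-1$ and $c=j+k$. Then $W_0^{(c)}=W_d^{(c)}=1$, and the Plücker identity and antiperiodicity give

$$W_a^{(c-1)}W_a^{(c+1)}=1+W_{a-1}^{(c)}W_{a+1}^{(c)},\qquad W_a^{(c)}\circ\tau=W_{d-a}^{(c+1)}.\tag{3.2}$$

### 3.2 The TBA solution as a curve of Stokes data

Consider the $d-1$ quantities $W_{-1,1},W_{-1,2},W_{-2,2},\dots,W_{-r,r+1}$, which have $c=0$ or $1$. Any non-zero values of them determine a unique point of $\mathcal F$. Indeed, starting from $v_0,v_1$, each of $v_{-1},v_2,v_{-2},\dots,v_{-r-1}$ is fixed by its determinants with the two preceding vectors. Every $W_{j,k}$ is then a Laurent polynomial in these coordinates, as in Coxeter's friezes [15].

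For $-\pi/d-\delta<{\rm Im}\,\theta<\delta$, define $F(\theta)\in\mathcal F$ by

$$W_a^{(c)}=T_a(\theta+i\pi c/d),\qquad c=0,1.\tag{3.3}$$

Near ${\rm Im}\,\theta=-\pi/d$, comparison of (2.5) with (3.2) shows that (3.3) also holds for $c=2$. Together with $T_a=T_{d-a}$, this gives

$$F(\theta+i\pi/d)=\tau F(\theta).$$

This identity continues $F$ holomorphically to all $\theta$, with period $i\pi N/d$. Hence $F$ is a holomorphic function of $E\ne0$, where

$$e^\theta=\mathcal A\,E^{N/2d},\qquad\mathcal A=\frac2d\,\sin\frac\pi d\;B\Big(\frac1d,-\frac12-\frac1d\Big)>0,$$

and $F(\omega E)=\tau F(E)$.

As ${\rm Re}\,\theta\to-\infty$, the coordinates (3.3) and their inverses stay bounded, by (2.4). So $F$ is bounded near $E=0$ and extends holomorphically to that point. In particular the $T_a$ are entire in $E$, and $W_a^{(c)}(F(E))=T_a(\omega^cE)$.

The point $F(0)$ is fixed by $\rho$, so $v_{k-1}+v_{k+1}=2\cos\phi\;v_k$ for a constant $\phi$. Antiperiodicity allows only odd multiples of $\pi/N$ in $(0,\pi)$. The numbers $T_a(0)=\sin((a+1)\phi)/\sin\phi$ are all positive, which leaves $\phi=\pi/N$. Evaluating (3.1) at $x=0$ shows that the potential $x^d$ has the same multiplier, $\omega^{1/2}+\omega^{-1/2}$. Therefore

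$$F(0)=\mathcal W(0).\tag{3.4}$$

### 3.3 The potential

By (3.4) and Bakken's theorem, there is a unique holomorphic germ with

$$\mathcal W(u(E))=F(E),\qquad u(0)=0.\tag{3.5}$$

Both $u(\omega E)$ and $\tau u(E)$ are lifts of $\tau F(E)$ that vanish at $E=0$. They therefore coincide, and $u$ is covariant. The same argument with complex conjugation shows that $u$ is real for small real $E$.

Conversely, let a covariant germ satisfy $W_{-1,1}(u(E))=T_1(E)$. Covariance forces $u(0)=0$ and fixes the other Stokes multipliers, so (3.5) holds. This proves uniqueness.

Let $Z$ be the discrete set of zeros of $\prod_{a,c}T_a(\omega^cE)$. Off $Z$ the curve $F$ lies in $\mathcal F^\circ$. The covering property therefore continues $u$ along every path in $\mathbb C\setminus Z$.

### 3.4 The Lee–Yang model on the real axis

For $r=1$ one function gives the potential of every ensemble. For ${\rm Re}\,z>0$, take the point of $\mathcal F$ with

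$$W_{-1,2}=e^z,\qquad W_{-1,1}=|e^z|^2-1>0.$$

By (3.2), the remaining multipliers are $e^{\bar z}$, $(1+e^z)/W_{-1,1}$ and the complex conjugate of the latter. None vanishes, so the point lies in $\mathcal F^\circ$. It is also fixed by conjugation.

The half-plane is simply connected. This family therefore has a unique real-analytic lift $U(z)$ that vanishes at $z=\log\frac{1+\sqrt5}2$, and by uniqueness $U$ is real. For real $\theta$, equation (2.5) reads $|T(\theta+i\pi/3)|^2=1+T(\theta)>1$. Hence

$$(-P,Q)=U\big(\log T(\theta+i\pi/3)\big),\qquad\theta\in\mathbb R.\tag{3.6}$$

This completes the proof of (A).

Formula (3.6) uses only reality, positivity and the $Y$-system. It therefore applies also to the ground-state lattice $Y$-function of [9], and shows that the inverse problem solved numerically there has a real-analytic solution for all real rapidities.

## 4. The charges from the WKB periods to all orders

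### 4.1 Stokes multipliers and WKB periods

Set $x=E^{1/d}\xi$, $u_l=E^{1-l/d}\alpha_l$ and $\lambda=E^{N/2d}$. The equation becomes

$$\psi''=\lambda^2v\,\psi,\qquad v=\xi^d+\sum_l\alpha_l\xi^l,$$

and the undeformed oscillator is $\alpha^0=(-1,0,\dots,0)$. Let $S=\sum_n\lambda^{1-2n}s_{2n}$, with $s_0=\sqrt v$, be the part of the Riccati series that is odd in $\sqrt v$. Integrals to infinity are defined by dropping positive powers of the cutoff.

We use the standard WKB theorem [16, Ch. 10]. Suppose that a path to infinity avoids the zeros of $v$ and that ${\rm Re}\,(\lambda\int\sqrt v\,d\xi)$ increases along it. Then the solution subdominant at its end, and its derivative, have the WKB expansion on the path. The expansion is uniform over compact sets of $\alpha$ and $\arg\lambda$ for which these conditions hold.

For $j=1,\dots,r$, put $\varphi_j=2\pi j/N$. Let $\Gamma_j$ come in from infinity to the origin along $\arg\xi=-\varphi_j$ and leave along $\arg\xi=\varphi_j$. It closes through the branch point at infinity, and for $r=1$ it is homologous to the cycle used in [7].

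At $\alpha^0$, on the rays $\xi=te^{\pm i\varphi_j}$, we have $v\,d\xi^2=(t^d+e^{\pm i(2\varphi_j-\pi)})\,dt^2$. Hence

$$|\arg(\sqrt v\,d\xi)|\le|\varphi_j-\pi/2|\le\pi/2-2\pi/N\qquad\text{on }\Gamma_j.$$

Since $\pi/d<2\pi/N$, the theorem applies to $y_{\pm j}$ for $|\arg\lambda|\le\pi/d+\delta$, with $\delta$ small, and for $\alpha$ in a small polydisc about $\alpha^0$.

We evaluate the Wronskian at the origin. With $S$ written in the variable $x$, the prefactors fixed by (3.1) multiply to $-1/(2S)$, and the logarithmic derivatives differ by $-2S$. Therefore, uniformly in this region,

$$\log W_{-j,j}\sim\Pi_j:=\sum_{n\ge0}\lambda^{1-2n}\pi_{j,n}(\alpha),\qquad\pi_{j,n}=\int_{\Gamma_j}s_{2n}\,d\xi.\tag{4.1}$$

By Cauchy's formula, (4.1) may be differentiated in $\alpha$. Appendix B gives

$$\pi_{j,0}(\alpha^0)=\mathcal A\,m_{2j-1,1},\qquad\frac{\partial\pi_{j,0}}{\partial\alpha_l}(\alpha^0)=-\beta_l\sin\frac{\pi(2j-1)(l+1)}d,\tag{4.2}$$

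where $\beta_l=\frac1dB\big(\frac{l+1}d,\frac12-\frac{l+1}d\big)\ne0$. It also derives the undeformed correspondence of [1] in the form we need:

$$F(E)\big|_{\kappa=0}=\mathcal W(-E,0,\dots,0).\tag{4.3}$$

Here and below, $\kappa=0$ refers to the couplings with $s>1$.

### 4.2 The formal potential is polynomial

The construction of Section 3.2 uses only (2.4), (2.5) and Laurent polynomials. It therefore applies to the formal TBA solution, and gives a formal curve $F(E;\kappa)$ in $\mathcal F$ with entire coefficients.

Compose this curve with the local inverses of $\mathcal W$ along the line in (4.3). We obtain a unique formal series $u(E;\kappa)$ with entire coefficients such that

$$\mathcal W(u(E;\kappa))=F(E;\kappa),\qquad u(E;0)=(-E,0,\dots,0).$$

It is covariant, by uniqueness. We now show that its coefficients are polynomials.

In the sector $-2\pi/N\le\arg E\le0$, consider the map from the polydisc to $\mathbb C^{2r}$

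$$\Theta_E(\alpha)=\Big(\frac{\log W_{-j,j}(u)}{\lambda},\ \frac{\log W_{-j,j}(\tau u)}{e^{i\pi/d}\lambda}\Big)_{j=1,\dots,r}.$$

Rescaling $\tau u$ with $\omega E$ in place of $E$ gives the parameters $\zeta^l\alpha_l$, where $\zeta=-e^{i\pi/d}$. Both $\lambda$ and $e^{i\pi/d}\lambda$ lie in the range of (4.1). So, as $E\to\infty$, $\Theta_E$ converges uniformly to $\big(\pi_{j,0}(\alpha_l),\,\pi_{j,0}(\zeta^l\alpha_l)\big)_j$.

**The limiting Jacobian is invertible.** Let $\delta\alpha$ lie in its kernel at $\alpha^0$, and put $c_p=\beta_{p-1}\delta\alpha_{p-1}$. By (4.2),

$$\sum_{p=1}^{d-1}c_p\sin\frac{\pi ap}d=\sum_{p=1}^{d-1}\zeta^pc_p\sin\frac{\pi ap}d=0,\qquad a=1,3,\dots,2r-1.$$

The sines are symmetric under $p\to d-p$. For $p\le r$ they form an invertible matrix, since its rows are eigenvectors of $G$ with distinct eigenvalues. Using $\zeta^d=1$, we find

$$c_p+c_{d-p}=0,\qquad\zeta^pc_p+\zeta^{-p}c_{d-p}=0.$$

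As $\zeta^{2p}=e^{2\pi ip/d}\ne1$, every $c_p$ vanishes.

**Growth.** For large $E$ in the sector, the inverse Jacobian of $\Theta_E$ at $\alpha^0$ is therefore bounded. So is each Taylor coefficient of $\Theta_E$, by Cauchy's estimates.

On the formal potential, the numerators in $\Theta_E$ are $\mu_{2j-1}+f_{2j-1}$, evaluated at $\theta$ and at $\theta+i\pi/d$. Both points lie in the strip (2.4). Their coefficients in $\kappa$ thus grow at most like a power of $|E|$. Solving for $\alpha$ order by order, we see that each coefficient of $u$ grows at most like a power of $|E|$ in the sector.

The relation $u(\omega E)=\tau u(E)$ extends this bound to the whole plane. By Liouville's theorem, the coefficients are polynomials.

### 4.3 The defining condition

Substitute the formal potential into $\Pi_j$. By (4.1), each coefficient in $\kappa$ is the large-$E$ expansion of the corresponding coefficient of $\log T_{2j-1}$. Asymptotic expansions are unique, so (2.3) gives

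$$\boxed{\ \Pi_j=\sum_sm_{2j-1,s}\Big(\kappa_s\,e^{s\theta}+\mathcal I_s(\kappa)\,e^{-s\theta}\Big)\ }\tag{4.4}$$

to all orders in $\kappa$ and in $e^{-\theta}$. In particular,

$$\Pi_1=\sum_s\kappa_se^{s\theta}+O(e^{-\theta}).\tag{4.5}$$

For $r=1$ this is the defining condition of [7]. We now show that, for every $r$, this single condition determines the potential.

A monomial $E^qx^l$ is covariant exactly when $2q=l+2+Nn$ with $n\ge0$. It contributes $\lambda^{s-1}$ to $\alpha_l$, where

$$s=l+1+dn.$$

This is a bijection between covariant monomials and the spins of the model.

Suppose that two covariant formal deformations of $x^d-E$, with polynomial coefficients, both satisfy (4.5). At the lowest order where they differ, take the monomial of highest spin $s$ in the difference. By (4.2), it changes the coefficient of $\lambda^s$ in $\Pi_1$ by a non-zero multiple of $\beta_l\sin(\pi(l+1)/d)$. All other monomials and all higher WKB levels give lower powers of $\lambda$. This contradicts (4.5).

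The same computation gives the leading first-order term of the potential for a source of spin $s$:

$$-\frac{\mathcal A^s\kappa_s}{\beta_l\sin(\pi(l+1)/d)}\,E^qx^l.$$

For $r=1$ and $s=5$ it equals $(2\mathcal A^5/\mathcal B)\,\kappa_5E^4x$, with $\mathcal B=8\pi^{3/2}/(\Gamma(\frac13)\Gamma(\frac16))$, in agreement with [7].

In [7] the rapidity is $e^\theta=DE^{5/6}$, and the chemical potentials are series in auxiliary couplings. Rescaling $E$ by $(D/\mathcal A)^{6/5}$ brings that condition to the form (4.5). The uniqueness argument then identifies the ground-state potential of [7] with ours. Its Stokes multiplier and its charges are therefore those of the TBA to all orders.

### 4.4 Relation to the exact potential

Scale admissible couplings by $t$, as in Section 2.3, and fix $R$. On $|E|\le R$ the exact curve $F$ has the formal curve as a uniform asymptotic expansion in $t$. The local inverses of $\mathcal W$ along the compact disc $\{(-E,0,\dots,0):|E|\le R\}$ exist on balls of a common radius.

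For small $t$ these inverses lift $F$ over the whole disc. By (3.4) the lift vanishes at $E=0$, so it is the potential of (A). That potential is thus holomorphic on $|E|\le R$ and has the formal potential as its asymptotic expansion there. This completes the proof of (B).

## 5. Branch points of the exact potential

Let $r=1$, and let $s\ge5$ be the highest spin present. By Sections 2.2 and 3.2,

$$\log T=\kappa_se^{s\theta}(1+o(1))\ \ \text{for }|\arg E|\le\tfrac{2\pi}5,\qquad\log|T|\le C(1+|E|^{5s/6})\ \ \text{for all }E.\tag{5.1}$$

We need two estimates for the general cubic, proved in Appendix C. The first is

$$\log|W_{k-1,k+1}|\le C\big(1+|Q|^{5/4}+|P|^{5/6}\big).\tag{5.2}$$

For the second, let $(a_0,b_0)\ne(0,0)$. Then there are a real $\phi$, an index $k$ and $c>0$ such that

$$|W_{k-1,k+1}|\le e^{-cM^{5/2}}\qquad\text{for }Q=M^2a,\ P=M^3b,\tag{5.3}$$

whenever $M$ is large and $(a,b)$ lies in a fixed neighbourhood of $(a_0e^{2i\phi},b_0e^{3i\phi})$.

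Suppose now that $P$ and $Q$ are entire.

**Neither can be transcendental.** We use a rescaling in the manner of Wiman–Valiron theory and Zalcman's lemma [17]. Let

$$m(t)=\log\max_{|E|=e^t}\max\big(|Q|^{1/2},|P|^{1/3}\big).$$

If $P$ or $Q$ is transcendental, then $m(t)/t\to\infty$. Let $t_j$ maximise $m(t)+j\log(j-t)$ on $[0,j)$, and let $E_j$ be a point at which $m(t_j)$ is attained. Put $M_j=e^{m(t_j)}$ and $n_j=j/(j-t_j)\ge1$.

Comparison with $t=j/2$ gives $m(t_j)\ge m(j/2)+j\log(n_j/2)$. Hence $t_j\to\infty$, $M_j$ eventually exceeds every power of $|E_j|$, and $n_j\le M_j$ for large $j$.

Comparison with $t=t_j+{\rm Re}\,z/n_j$ gives $m(t)-m(t_j)\le-j\log(1-{\rm Re}\,z/j)$, and this bound tends to ${\rm Re}\,z$. Along a subsequence, the functions

$$M_j^{-2}Q(E_je^{z/n_j}),\qquad M_j^{-3}P(E_je^{z/n_j})$$

therefore converge to entire functions bounded by $|e^{2z}|$ and $|e^{3z}|$. By Liouville's theorem the limits are $a_0e^{2z}$ and $b_0e^{3z}$. They are not both zero, by the choice of $E_j$.

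Now $W_{k-1,k+1}=T(\omega^{2k}E)$. By (5.3), $|T|\le e^{-cM_j^{5/2}}$ on a disc of radius $c'|E_j|/n_j$, centred at a point of modulus $|E_j|$. Apply Hadamard's three-circles theorem about that centre, with the other radii $|E_j|$ and $2|E_j|$. The middle circle passes through the origin, where $T>1$. Using (5.1), we obtain

$$M_j^{5/2}\le C\,|E_j|^{5s/6}\log(2n_j/c').\tag{5.4}$$

This contradicts the growth of $M_j$.

**They cannot both be polynomials.** Let $\gamma=\max(\frac12\deg Q,\frac13\deg P)$, which is positive because $T$ is not constant. The argument above applies with $E_j=j$, $n_j=\gamma$ and $M_j=j^\gamma$, and (5.4) gives $3\gamma\le s$. On the positive axis, (5.1) and (5.2) give $s\le3\gamma$. So $s=3\gamma$.

Since $3$ does not divide $s$, it follows that $\deg P=s$ and $Q=o(|P|^{2/3})$. Consider a ray $\arg E=\vartheta$ on which the leading term of $P$ is positive. There (4.1), with $P$ in place of $E$, gives $\log|T|\sim\mathcal A|P|^{5/6}$. By (5.1), $\cos(5s\vartheta/6)$ must take the same positive value on all such rays with $|\vartheta|\le2\pi/5$.

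The leading coefficient of $P$ is real. If it is positive, the rays $\vartheta=0$ and $2\pi/s$ give the values $1$ and $\frac12$. If it is negative, the ray $\vartheta=\pi/s$ gives a negative value. Both cases are impossible.

**The singularity is a branch point.** The Taylor series of the potential thus has a finite radius of convergence. By Section 3.3, its circle of convergence contains a singular point $E_*\in Z$, and the potential can be continued around $E_*$.

If the continuation were single-valued, $E_*$ would be a pole or an essential singularity. We could then repeat the rescaling in the variable $1/(E-E_*)$. By (5.3), some $T(\omega^{2k}E)$ would be smaller than every power of $|E-E_*|$ along a sequence tending to $E_*$. This is impossible for a non-zero entire function, which proves (C).

In [7], branch cuts in $P$ and $Q$ were excluded on the grounds that they would make $T$ multivalued. Section 4.2 confirms their absence at every order in the couplings. At finite coupling they do occur, and $T$ remains entire because the different branches of the potential have the same Stokes data.

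## 6. Resummation of the ground-state energy

We now take $r=1$ and $\nu=e^\theta+\kappa e^{5\theta}$. The energy is $I_1=-J(\kappa)/4\pi^2$, with $J=\int e^\theta L\,d\theta$. By (4.4), its perturbative series is the one computed from the WKB periods.

### 6.1 The TBA at complex coupling

With $X=e^{-\nu}$, the TBA reads

$$f=K*\log(1+Xe^{-f}),\tag{6.1}$$

and $K$ is a probability density. We look for an invariant convex domain, as is done for the hard-core lattice gas in [18].

Let $h(z)=|z|\,e^{|\arg z|/\sqrt3}$, with $|\arg z|\le\pi$, and let $\chi(w)={\rm Re}\,w-|{\rm Im}\,w|/\sqrt3$. The function $h$ is continuous and submultiplicative. Moreover $h(e^{-w})\le e^{-\chi(w)}$, with equality if $|{\rm Im}\,w|\le\pi$.

For $0\le t\le\pi$, the function $-e^{-t/\sqrt3}\cos t$ is largest at $t=5\pi/6$, and $e^{t/\sqrt3}\cos t$ is largest at $t=\pi/6$. These two maxima give

$${\rm Re}\,z\ge-0.192\,h(z),\qquad h(1/w)\le\frac{1.172}{{\rm Re}\,w}\quad({\rm Re}\,w>0).$$

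Let $\Omega$ be the open triangle $\{\chi(w)>-\log2,\ {\rm Re}\,w<2\}$. Suppose that $h(X)<1.01$ and $f\in\Omega$, and put $z=Xe^{-f}$. Then

$$h(z)<2.02,\qquad{\rm Re}\,(1+z)>0.61,\qquad h\big(1/(1+z)\big)<1.93.$$

So $\log(1+z)$ lies in the triangle $\{\chi\ge-\log1.93,\ {\rm Re}\,w\le\log3.02\}$, which is a compact subset of $\Omega$. By convexity, so does its convolution with $K$.

The Earle–Hamilton theorem [19] concerns a holomorphic self-map of a bounded domain in a Banach space, whose image lies at positive distance from the boundary. Such a map has a unique fixed point, to which its iterates converge. We apply it to the bounded continuous functions with values in compact subsets of $\Omega$, and obtain a solution of (6.1).

The iterates starting from $f=0$ are holomorphic in $X$ and uniformly bounded, so their limit is holomorphic in $X$. For $0\le X\le1$ they are real, and the limit is the solution of Section 2.1. It follows that

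$$\mathcal J[X]=\int e^\theta\log(1+Xe^{-f})\,d\theta$$

is holomorphic on the open set $\sup h(X)<1.01$ of continuous functions with finite norm $\|X\|=\sup|X|+\int e^\theta|X|\,d\theta$. It satisfies $|\mathcal J|\le C\|X\|$.

Take $X=\exp(-c_1e^\theta-c_5e^{5\theta})$ with $|\arg c_1|,|\arg c_5|<\pi/3$, so that $h(X)\le1$. Translation invariance in $\theta$ and analyticity show that $c_1\mathcal J$ depends only on $\log\kappa=\log c_5-5\log c_1$. We may choose

$$c_1=e^{-i\phi},\qquad c_5=|\kappa|e^{i\phi},\qquad\phi=\tfrac16\arg\kappa.$$

Thus $J(\kappa)=c_1\mathcal J$ is analytic and bounded in the whole sector $|\arg\kappa|<2\pi$ of the Riemann surface of the logarithm.

### 6.2 Borel summability

Write $X=\sum_nX_nc_5^n$, where $X_n=(-1)^ne^{5n\theta}X_0/n!$, and put $a_n=(5n)!/n!$. Let $R_n=X-\sum_{k<n}X_kc_5^k$. Since ${\rm Re}\,c_5\ge0$ and ${\rm Re}\,c_1\ge\frac12$, we have for $n\ge1$

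$$|R_n|\le|c_5|^n|X_n|,\qquad\|X_n\|\le C^na_n.$$

The functional $\mathcal J$ is holomorphic and bounded on a ball of fixed radius about $X_0$. Its multilinear Taylor coefficients therefore obey $\|\mathcal J_m\|\le C^{m+1}$, uniformly in $\phi$. Keeping only the terms with $m<n$ leaves an error of at most $C^{n+1}\|R_1\|^n$. For small $\|R_1\|$ this is Cauchy's estimate, and otherwise it follows from the boundedness of $\mathcal J[X]$.

In each $\mathcal J_m(R_1,\dots,R_1)$, expand the arguments one after another, stopping at total order $n$. Each remainder term corresponds to a different composition $n_1+\dots+n_m=n$, and is bounded by $C^{n+1}a_{n_1}\cdots a_{n_m}|\kappa|^n$. There are fewer than $2^n$ compositions. The sequence $a_n$ is log-convex with $a_0=1$, so $a_{n_1}\cdots a_{n_m}\le a_n\le2^{5n}(4n)!$.

By homogeneity, the coefficient of $c_5^k$ in $c_1\mathcal J$ has the form $J_kc_1^{-5k}$. We conclude that

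$$\Big|J(\kappa)-\sum_{k<n}J_k\kappa^k\Big|\le C^{n+1}(4n)!\,|\kappa|^n,\qquad|\arg\kappa|<2\pi.\tag{6.2}$$

We now use the Nevanlinna–Sokal theorem [20]. Let a function of $g$ be analytic in the disc ${\rm Re}\,(1/g)>1/R$, with Taylor remainders bounded by $C^{n+1}n!\,|g|^n$. Then its Borel transform continues to a strip around the positive axis and is $O(e^{|t|/R})$ there. Its Laplace integral returns the function throughout the disc.

With $g=\kappa^{1/4}$, the bound (6.2) gives these hypotheses for every $R$. Hence

$$J(\kappa)=\int_0^\infty e^{-t}\,\widehat J(\kappa^{1/4}t)\,dt\quad\text{for all }\kappa>0,\qquad\widehat J(t)=\sum_n\frac{J_n\,t^{4n}}{(4n)!}.$$

Reference [7] uses the Borel–Leroy weight $\Gamma(4n+\frac12)$. The two transforms are related by

$$\sum_n\frac{J_n\,t^{4n-1/2}}{\Gamma(4n+\frac12)}=\frac{J_0}{\sqrt{\pi t}}+\int_0^t\frac{\widehat J{}'(t')\,dt'}{\sqrt{\pi(t-t')}}.$$

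The right-hand side is analytic and grows subexponentially on the positive axis. By the convolution theorem, its integral against $e^{-t/g}$ is $g^{1/2}J$. So the Borel–Leroy sum of [7] also equals the TBA energy for every $\kappa>0$.

### 6.3 Large orders

Set $c_1=1$, so that $\|X_n\|\le2a_n$. As in Bender's lemma on rapidly growing series [21], the linear term $\mathcal J_1(X_n)$ dominates $J_n$.

To see this, note that there are $\binom{n-1}j$ terms with $j+1$ factors. By log-convexity each is at most $C^{j+1}a_{n-j}$. Since $a_n/a_{n-1}\ge n^4$, their sum over $j\ge1$ is at most

$$a_n\sum_{j=1}^{n-1}\frac{C^{j+1}}{j!\,[n(n-1)\cdots(n-j+1)]^3}=O(a_n/n^3).$$

The linear term is the response of $J$ to $\delta\nu=-X_n/X_0$. At $\kappa=0$, the TBA gives

$$e^\theta=\epsilon'-K*L',\qquad\delta\nu=\delta\epsilon-K*\delta L,\qquad\epsilon'\,\delta L=L'\,\delta\epsilon.$$

The kernel is even, and $\epsilon'=O(E)$ as $\theta\to-\infty$. Therefore

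$$\mathcal J_1(X_n)=\int e^\theta\,\delta L\,d\theta=\int L'\,\delta\nu\,d\theta=\frac{(-1)^n\,5n}{n!}\int e^{5n\theta}L\,d\theta.$$

By (2.3), $L=e^{-e^\theta}\big(1-\mathcal I_1e^{-\theta}+O(e^{-2\theta})\big)$. The undeformed energy $I_1=-1/60$ gives $\mathcal I_1=\sqrt3\,\pi/15$. The last integral is thus $\Gamma(5n)\big[1-\mathcal I_1/(5n)+O(n^{-2})\big]$. This proves (1.2) and completes (D).

In the notation $I_1=-\frac1{60}\sum_nf_n(\mathcal A^5\kappa/\mathcal B)^n$ of [7], Stirling's formula gives $f_n\sim k\,(-1)^n\Gamma(4n+b)/S^n$, with

$$b=\frac12,\qquad S=\frac{4^4}{5^5}\,\frac{\mathcal A^5}{\mathcal B},\qquad k=\frac{15}{\pi^2}\sqrt{\frac5{2\pi}}=1.35577\ldots$$

The values of $b$ and $S$ are those inferred in [7] from the first hundred coefficients. The constant $k$ was given there only numerically, and it agrees with this closed form.

## 7. Conclusions

The TBA solution of a GGE in $\mathcal M_{2,2r+3}$ is an entire curve in the space of Stokes data, and the corresponding potential is its lift through the Stokes map. This gives the ODE at finite coupling. It also shows that the WKB prescription of [7] reproduces the TBA to all orders, for any set of spins and every $r$. In the Lee–Yang model the exact potential is regular on the positive axis, but has a branch point that no finite order detects. The spin-5 energy is nevertheless recovered exactly by Borel summation.

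Our proofs concern the ground state. The identity primary treated in [7] and the descendants need potentials with apparent singularities, which the properties of the Stokes map used here do not cover. We have also not proved that the TBA charges are the eigenvalues of the operators constructed in [8].

For $r\ge2$ we have not excluded isolated points of $Z$ on the positive axis, around which the potential would have to be continued. Statements (C) and (D) are proved only for $r=1$, and (D) only for spin 5. For a higher spin $s$, the method of Section 6 would need an invariant domain for driving terms in the wider cone of half-angle $\frac{s-1}{s+1}\frac\pi2$.

## Appendix A. The covering property

Nevanlinna [14] proved the following. For a potential of degree $N-2$, the ratio $\Phi$ of two independent solutions is a locally univalent meromorphic function. Its inverse has exactly $N$ singularities, all logarithmic. They lie over the asymptotic values of $\Phi$ in the Stokes sectors, which represent the lines $\mathbb Cy_k$. Conversely, the Schwarzian derivative of any such function is a polynomial of degree $N-2$. The use of asymptotic values as parameters is classical; see [12, 22].

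Fix a configuration $z^0$ of $N$ distinct finite points. Let $D$ be a small polydisc of nearby configurations $z$ with three points held fixed, so that $D$ is a chart of $\mathcal F^\circ$. Choose smooth bump functions $\eta_k$ with disjoint supports, equal to $1$ near $z_k^0$. For $D$ small enough,

$$\phi_z(w)=w+\sum_k(z_k-z_k^0)\,\eta_k(w)$$

is a diffeomorphism of the sphere that carries $z^0$ to $z$.

Take any $z'\in D$ and any potential above it, with ratio $\Phi$ having asymptotic values $z'_k$. By the measurable Riemann mapping theorem with parameters [23], there are quasiconformal homeomorphisms $H_z$ of $\mathbb C$ such that

$$\Phi_z=\phi_z\circ\phi_{z'}^{-1}\circ\Phi\circ H_z^{-1}$$

is meromorphic. They depend continuously on $z$, and $H_{z'}$ is the identity.

The function $\Phi_z$ is locally univalent and has $N$ logarithmic singularities, over the points $z_k$. Its Schwarzian is thus a polynomial of degree $d$, continuous in $z$. Since $D$ is simply connected, an affine change of $x$, continuous in $z$, makes the potential monic and centred. By continuity, the asymptotic value in the $k$-th sector is $z_k$.

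So every point of $\mathcal W^{-1}(D)$ lies on a continuous section over all of $D$. As $\mathcal W$ is a local homeomorphism, the images of these sections are open, and any two are equal or disjoint. Hence $D$ is evenly covered.

## Appendix B. Periods and the undeformed oscillator

**Periods.** On the outgoing ray of $\Gamma_j$,

$$v\,d\xi^2=\Big(t^d+\sum_l\alpha_l\,e^{i(l+2)\varphi_j}\,t^l\Big)dt^2.$$

With positive powers of the cutoff dropped,

$$\int_0^\infty t^l(t^d+c)^p\,dt=\frac1d\,B\Big(\frac{l+1}d,\,-p-\frac{l+1}d\Big)\,c^{\,p+(l+1)/d},\qquad p=\pm\tfrac12.$$

At $\alpha^0$ we have $c=e^{i(2\varphi_j-\pi)}$, and the phases that occur are

$$c^{\frac12+\frac1d}=-i\,e^{i\pi(2j-1)/d},\qquad e^{i(l+2)\varphi_j}\,c^{\frac{l+1}d-\frac12}=i\,e^{i\pi(2j-1)(l+1)/d}.$$

The incoming ray contributes the complex conjugates. Adding the two rays gives (4.2).

**Absence of zeros.** We use an energy identity of the type employed in [24]. If $W_{-j,j}=0$ for the potential $x^d-E$, one solution $\psi$ decays along both rays $x=te^{\pm i\varphi_j}$. Multiplying the equation by $\bar\psi$ and integrating along each ray gives

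$$-\bar\psi\psi'(0)=e^{\mp i\varphi_j}A_\pm-E\,e^{\pm i\varphi_j}B_\pm,$$

where $A_\pm=\int(|\psi_t|^2+t^d|\psi|^2)\,dt$ and $B_\pm=\int|\psi|^2dt$ are positive. With $\beta=\pi/2-\varphi_j$, it follows that

$$-E=\frac{e^{i\beta}A_++e^{-i\beta}A_-}{e^{-i\beta}B_++e^{i\beta}B_-}.$$

Thus $E\neq0$ and $|\arg(-E)|\le2|\beta|\le\pi-4\pi/N$. There are therefore no zeros for $|{\rm Im}\,\theta|<2\pi/d$.

**Proof of (4.3).** Define $f_{2j-1}=\log W_{-j,j}-m_{2j-1,1}e^\theta$, and extend by $f_{d-a}=f_a$. These functions are analytic in the strip (2.4) and real on the real axis. They are bounded, by (4.1) and (4.2) at large $E$ and by continuity at $E=0$.

By (3.2), $f(\theta+\frac{i\pi}d)+f(\theta-\frac{i\pi}d)=g(\theta)$, with $g$ as in (2.2). Cauchy's theorem on the strip then gives $f=\sigma*g$. Uniqueness of the bounded solution proves (4.3).

## Appendix C. Estimates for the general cubic

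Put $x=\Lambda\xi$, $Q=\Lambda^2a$, $P=\Lambda^3b$, $\lambda=\Lambda^{5/2}$ and $v=\xi^3+a\xi-b$. Suppose that $\xi_1$ is joined to infinity in the $k$-th sector by a path to which the WKB theorem applies. Then, at $\xi_1$,

$$|y_k|+|y_k'|\le|\lambda|^C\exp{\rm Re}\Big(\lambda\int_{\xi_1}^\infty\sqrt v\,d\xi\Big),\tag{C.1}$$

uniformly for nearby $(a,b)$. By Gronwall's inequality, moving a distance $\varepsilon$ within a bounded region multiplies this bound by at most $e^{C\varepsilon|\lambda|}$. Taking $\Lambda>0$, $|a|,|b|\le1$ and $\xi_1$ far out on the central ray of each sector proves (5.2).

For (5.3), consider the trajectories $v\,d\xi^2>0$ that leave the zeros of $v$. We first rotate $(a_0,b_0)$ so that none of them joins two zeros, which excludes only countably many phases. Each then goes to infinity along the centre of a Stokes sector, and trajectories from the same zero reach different sectors [25].

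The cubic has at least two distinct zeros, so there are at least seven such trajectories. Two of them therefore end in the same sector. To each trajectory attach $\ell=\int\sqrt v\,d\xi$, regularised at infinity, with $\sqrt v\,d\xi>0$. Far out in a sector, the function $\int_\xi^\infty\sqrt v\,d\xi$ is univalent and maps the trajectory to a horizontal half-line at height ${\rm Im}\,\ell$. Two trajectories in the same sector thus have different values of ${\rm Im}\,\ell$, and one of these is non-zero.

At least three trajectories leave the zero from which that one starts. Some pair of them therefore has ${\rm Im}(\ell+\ell')\ne0$. Choose $|\arg\lambda|<\pi/2$ such that ${\rm Re}\,[\lambda(\ell+\ell')]<0$.

Apply (C.1) on both trajectories at a small distance $\varepsilon$ from the zero, and use Gronwall's inequality for the remaining stretch. The Wronskian of the two subdominant solutions is then at most $e^{-c|\lambda|}$, uniformly for nearby cubics. It cannot be an adjacent Wronskian, since those equal $1$. With five sectors, it must be $\pm W_{k-1,k+1}$ for some $k$. Absorbing $\arg\Lambda$ into $\phi$ gives (5.3).

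## References

1. P. Dorey and R. Tateo, J. Phys. A **32** (1999) L419; Nucl. Phys. B **563** (1999) 573.
2. V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, J. Stat. Phys. **102** (2001) 567.
3. P. Dorey, C. Dunning and R. Tateo, *The ODE/IM correspondence*, J. Phys. A **40** (2007) R205.
4. D. Masoero, *Y-system and deformed thermodynamic Bethe ansatz*, arXiv:1005.1046.
5. K. Ito, M. Mariño and H. Shu, JHEP **01** (2019) 228.
6. D. Fioravanti and M. Rossi, Phys. Lett. B **838** (2023) 137706.
7. S. K. Ashok, M. Downing, F. Karimi, A. Sudhakar and R. Tateo, *Generalised Gibbs ensembles from the ODE/IM correspondence: the Lee–Yang model*, arXiv:2610.10716.
8. F. Karimi, *Modular properties of generalised Gibbs ensembles: the deformed KdV hierarchy*, arXiv:2610.13875.
9. S. K. Ashok, N. Primi and R. Tateo, *A spin chain as a deformed conformal field theory: an ODE/IM approach*, arXiv:2611.31417.
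10. F. Ravanini, R. Tateo and A. Valleriani, *Dynkin TBAs*, Int. J. Mod. Phys. A **8** (1993) 1707.
11. L. Hilfiker and I. Runkel, *Existence and uniqueness of solutions to Y-systems and TBA equations*, arXiv:1708.00001.
12. Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient*, North-Holland (1975).
13. I. Bakken, *A multiparameter eigenvalue problem in the complex plane*, Amer. J. Math. **99** (1977) 1015.
14. R. Nevanlinna, *Über Riemannsche Flächen mit endlich vielen Windungspunkten*, Acta Math. **58** (1932) 295.
15. H. S. M. Coxeter, *Frieze patterns*, Acta Arith. **18** (1971) 297.
16. F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press (1974).
17. L. Zalcman, Amer. Math. Monthly **82** (1975) 813.
18. H. Peters and G. Regts, Michigan Math. J. **68** (2019) 33.
19. C. J. Earle and R. S. Hamilton, Proc. Symp. Pure Math. **16** (1970) 61.
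20. A. D. Sokal, J. Math. Phys. **21** (1980) 261.
21. E. A. Bender, J. London Math. Soc. (2) **9** (1975) 451.
22. A. Eremenko and A. Gabrielov, *Analytic continuation of eigenvalues of a quartic oscillator*, arXiv:0802.1461.
23. L. Ahlfors and L. Bers, Ann. Math. **72** (1960) 385.
24. G. A. Mezincescu, J. Phys. A **33** (2000) 4911.
25. K. Strebel, *Quadratic Differentials*, Springer (1984).
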